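\documentclass{amsart}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[A Minimum Principle on Quadratic Surfaces]{A Minimum Principle for the Dirichlet Problem on Quadratic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Axler, Gorkin, and Voss that every polynomial agrees with exactly one harmonic polynomial on an ellipsoid, an elliptic cylinder, or a paraboloid in $\mathbf{R}^n$. First we show, by comparison with an explicit polynomial, that no nonzero harmonic polynomial vanishes on such a surface. Existence and uniqueness then follow together by counting dimensions. The proof uses the second derivative test, but no integration and no divisibility theorem. We also recover the accompanying decomposition and divisibility results as consequences.
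\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of existence and uniqueness for the polynomial Dirichlet problem on a class of quadratic surfaces in $\mathbf{R}^n$ $(n \ge 2)$. A typical member of the class is the paraboloid $\{x \in \mathbf{R}^3 : q(x) = 0\}$, where
\[
q(x) = x_1^2 + 2x_2^2 - x_3.
\]
Axler, Gorkin, and Voss \cite{AGV} proved that for each polynomial $p$ there is exactly one harmonic polynomial $h$ that agrees with $p$ on this surface, and that $h = p - qf$ for a polynomial $f$ of degree at most $\deg p - 2$. Their theorem covers every nonzero positive semidefinite diagonal quadratic form, with arbitrary lower order terms, provided that $q$ takes a negative value.

For ellipsoids there is a well-known proof of a few lines. If $qf$ is harmonic, then it vanishes by the maximum principle. Thus the map $f \mapsto \Delta(qf)$ is injective, and therefore surjective, on the polynomials of degree at most $m$. See Baker \cite{BAKER}, or Khavinson and Lundberg \cite{KL}, who learned the argument from H.~S.~Shapiro. The obstacle for cylinders and paraboloids is that the region $\{q < 0\}$ is unbounded.

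The proof in \cite{AGV} gets around this obstacle with two separate results. The first says that no nonzero polynomial multiple of $q$ is harmonic. It is reduced to the ellipsoidal case by passing twice to terms of highest degree. The second says that a polynomial vanishing on $\{q = 0\}$ is divisible by $q$. It is proved by induction on $n$.

Both steps can be shortened. The first follows from the theorem of Brelot and Choquet \cite{BC} on nonnegative factors of harmonic polynomials, which Render \cite{RENDER} extended to powers of the Laplacian. Indeed, if $q_2$ is the quadratic part of $q$ and $q_2 f$ is harmonic with $f$ homogeneous, then the orthogonality of spherical harmonics to polynomials of lower degree gives $\int_{|x| = 1} q_2 f^2 = 0$. (Aldaz and Render \cite{AR} use lower bounds for such integrals to treat entire data.) The second step can be done by division with remainder in one variable. This is the shortest earlier route that we know. It still needs two unrelated arguments, one of which rests on integration over the sphere.

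Here we replace both steps by a single lemma, after which the proof for ellipsoids applies unchanged. The point is that the region $\{q \le 0\}$ is thin in one direction: after relabelling, $x_1 = O(|x|^{1/2})$ there. Hence a polynomial with negative Laplacian can tend to $+\infty$ in this region faster than any prescribed power of $|x|$. Adding such a polynomial to a harmonic polynomial restores the minimum principle.

The use of an auxiliary function in this way is the classical method of Phragm\'en and Lindel\"of \cite{PL}. Our auxiliary function is assembled from copies of $\operatorname{Re} z^N$, the usual comparison function for a plane sector, together with the quadratic perturbation from the textbook proof of the weak maximum principle. Neither these devices nor the theorems below are new. The contribution is the resulting proof, which we have not found in the literature. It relies on none of the results cited above.

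In Section~\ref{S:proof} we prove the lemma and the main theorem, and then deduce the decomposition and divisibility results of \cite{AGV}. In Section~\ref{S:examples} we illustrate the proof and indicate its limits.

\section{A Minimum Principle and the Dirichlet Problem} \label{S:proof}

Throughout, $n \ge 2$ and polynomials have real coefficients. We write $\mathcal{P}_m$ for the space of polynomials on $\mathbf{R}^n$ whose degree does not exceed $m$, with $\mathcal{P}_m = \{0\}$ if $m < 0$. The Euclidean norm of $x$ is $|x|$, and $\Delta$ is the Laplacian. The following terminology comes from \cite{AGV}.

\begin{definition}
A polynomial
\[
q(x) = \sum_{j=1}^n b_j^2 x_j^2 + \sum_{j=1}^n c_j x_j + d,
\]
with $b_j, c_j, d$ real, is called a nonhyperbolic quadratic if the $b_j$ are not all $0$.
\end{definition}

All the work is in the next lemma.

\begin{lemma} \label{L:vanish}
Let $q$ be a nonhyperbolic quadratic that takes a negative value. If a harmonic polynomial $h$ vanishes on $\{q = 0\}$, then $h = 0$.
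\end{lemma}

\begin{proof}
We may assume that $b_1 \ne 0$. On the closed set $K = \{q \le 0\}$ we have $b_1^2 x_1^2 \le -\sum_j c_j x_j - d$, and so
\begin{equation} \label{thin}
x_1 = o(|x|) \quad \text{as } |x| \to \infty \text{ in } K.
\end{equation}
Choose an even integer $N \ge 2$ with $h \in \mathcal{P}_{N-1}$, and let
\[
w(x) = \sum_{j=2}^n \operatorname{Re}\,(x_j + i x_1)^N - x_1^2.
\]
Each term of the sum is harmonic, so $\Delta w = -2$.

Fix $t \in \mathbf{R}$. Apart from $x_2^N, \dots, x_n^N$, every monomial in $w + th$ either has degree less than $N$ or has degree $N$ and contains the factor $x_1$. Thus (\ref{thin}) gives
\[
w(x) + th(x) = x_1^N + \dots + x_n^N + o(|x|^N) \quad \text{as } |x| \to \infty \text{ in } K.
\]
Because $x_1^N + \dots + x_n^N \ge (|x|/\sqrt{n}\,)^N$, it follows that $w + th$ attains a minimum on $K$, say at $y$. Now $\Delta(w + th) = -2$, so $w + th$ has no local minimum, by the second derivative test. Hence $q(y) = 0$, and therefore $h(y) = 0$. Consequently
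\[
w(x) + th(x) \ge w(y) \ge \min_K w \quad \text{for all } x \in K,
\]
where the last minimum exists by the case $t = 0$.

This lower bound does not depend on $t$, which is possible only if $h(x) = 0$ for all $x \in K$. Since $K$ contains the nonempty open set $\{q < 0\}$, the polynomial $h$ is $0$.
\end{proof}

We can now prove the main theorem, which is Theorem~2.12 of \cite{AGV}. Uniqueness is asserted among harmonic polynomials of all degrees.

\begin{theorem} \label{T:main}
Let $q$ be a nonhyperbolic quadratic that takes a negative value, and let $p \in \mathcal{P}_m$. Then exactly one harmonic polynomial $h$ agrees with $p$ on $\{q = 0\}$. It has the form $h = p - qf$ with $f \in \mathcal{P}_{m-2}$.
\end{theorem}

\begin{proof}
The difference of two solutions is $0$ by Lemma~\ref{L:vanish}. The same lemma shows that if $\Delta(qf) = 0$, then $qf = 0$ and so $f = 0$. Thus the linear map $f \mapsto \Delta(qf)$ of the finite-dimensional space $\mathcal{P}_{m-2}$ into itself is injective, and hence surjective. Choose $f \in \mathcal{P}_{m-2}$ with $\Delta(qf) = \Delta p$. Then $p - qf$ is harmonic and agrees with $p$ on $\{q = 0\}$.
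\end{proof}

This completes the proof of the main theorem. The results from which it was derived in \cite{AGV} are now corollaries. We start with the divisibility lemma \cite[Lemma~2.9]{AGV}.

\begin{corollary}
Let $q$ be a nonhyperbolic quadratic that takes a negative value. Then $q$ divides every polynomial $p$ that vanishes on $\{q = 0\}$.
\end{corollary}

\begin{proof}
For such $p$, the unique solution in Theorem~\ref{T:main} is $h = 0$. Hence $p = qf$.
\end{proof}

The generalizations of Fischer's lemma and of Fischer's decomposition in \cite[Theorems~2.5 and~2.8]{AGV}, on which the algorithm of that paper is based, do not require $q$ to take a negative value. We reach that generality by subtracting a constant from $q$.

\begin{corollary}
Let $q$ be any nonhyperbolic quadratic. Then $f \mapsto \Delta(qf)$ maps each $\mathcal{P}_m$ bijectively onto itself. Each $p \in \mathcal{P}_m$ can be written in exactly one way as
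\[
p = h + qf,
\]
with $h \in \mathcal{P}_m$ harmonic and $f \in \mathcal{P}_{m-2}$.
\end{corollary}

\begin{proof}
Fix $a > q(0)$ and let $Tg = \Delta\bigl((q - a)g\bigr)$. The proof of Theorem~\ref{T:main}, applied to $q - a$, shows that $T$ is a bijection of every $\mathcal{P}_k$ onto itself. Suppose $\Delta(qf) = 0$, where $f \ne 0$ has degree $k$. Then $Tf = -a\Delta f \in \mathcal{P}_{k-1}$, so $Tf = Tg$ for some $g \in \mathcal{P}_{k-1}$. Thus $f = g$, which contradicts $\deg f = k$. Hence $f \mapsto \Delta(qf)$ is injective, and so bijective, on each $\mathcal{P}_m$.

Finally, $p - qf$ is harmonic precisely when $\Delta(qf) = \Delta p$, and this equation has exactly one solution $f \in \mathcal{P}_{m-2}$.
\end{proof}

\section{Examples} \label{S:examples}

The auxiliary polynomial is easiest to see for a parabola.

\begin{example}
Let $q(x_1, x_2) = x_1^2 - x_2$ and $N = 4$. On $K = \{x_1^2 \le x_2\}$,
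\[
w = x_2^4 - 6x_1^2x_2^2 + x_1^4 - x_1^2 \ge x_2^4 - 6x_2^3 - x_2.
\]
Thus $w$ outgrows every cubic polynomial on $K$, although $\Delta w = -2$.
\end{example}

In the proof of Lemma~\ref{L:vanish}, the form of $q$ was used only to obtain (\ref{thin}). The next example, taken from \cite{AGV}, shows what can happen without that estimate.

\begin{example}
Let $q(x_1, x_2) = x_1^2 - 3x_2^2 - 1$. The set $\{q \le 0\}$ contains the double sector $\{|x_1| \le \sqrt{3}\,|x_2|\}$, so \textup{(\ref{thin})} fails for every choice of axes. The conclusion of Lemma~\ref{L:vanish} fails too, because $x_1 q$ is harmonic.
\end{example}

The proof also uses little about $h$. Suppose only that $h$ is continuous on $K$, harmonic on $\{q < 0\}$, zero on $\{q = 0\}$, and $O(|x|^k)$ at infinity. Taking $N > k$, the same argument shows that $h = 0$ on $K$. Hence the polynomial in Theorem~\ref{T:main} is the only solution of polynomial growth of the classical Dirichlet problem on $\{q < 0\}$ with boundary function $p$. Our last example is the standard one showing that some restriction on growth is needed.

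\begin{example}
Let $q(x_1, x_2) = x_1^2 - 1$. The nonzero harmonic function $e^{\pi x_2} \sin(\pi x_1)$ vanishes on $\{q = 0\}$.
\end{example}

\begin{thebibliography}{9}

\bibitem{AR}
J. M. Aldaz and H. Render, \textit{The Dirichlet problem with entire data for non-hyperbolic quadratic hypersurfaces}, arXiv:2404.16735.

\bibitem{AGV}
S. Axler, P. Gorkin, and K. Voss, \textit{The Dirichlet problem on quadratic surfaces}, Math. Comp. \textbf{73} (2004), 637--651. Statement numbers refer to arXiv:math/0212342.

\bibitem{BAKER}
J. A. Baker, \textit{The Dirichlet problem for ellipsoids}, Amer. Math. Monthly \textbf{106} (1999), 829--834.

\bibitem{BC}
M. Brelot and G. Choquet, \textit{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), Thone, Li\`ege, 1955, 45--66.

\bibitem{KL}
D. Khavinson and E. Lundberg, \textit{A tale of ellipsoids in potential theory}, Notices Amer. Math. Soc. \textbf{61} (2014), 148--156; arXiv:1309.2042.

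\bibitem{PL}
E. Phragm\'en and E. Lindel\"of, \textit{Sur une extension d'un principe classique de l'analyse et sur quelques propri\'et\'es des fonctions monog\`enes dans le voisinage d'un point singulier}, Acta Math. \textbf{31} (1908), 381--406.

\bibitem{RENDER}
H. Render, \textit{Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions}, Duke Math. J. \textbf{142} (2008), 313--352.

\end{thebibliography}

\end{document}
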